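\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\BAR}{Bar}

\begin{document}
\title{Rectification of $A_\infty$-Bialgebras and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saneblidze and Umble transfer the structure of a DG Hopf algebra to an $A_\infty$-bialgebra structure on a resolution of its homology. We prove that transfer is a bijection on weak equivalence classes of connected objects that are projective over a commutative ring and have finitely generated $H_1$. Thus every such $A_\infty$-bialgebra is induced by a strict DG Hopf algebra, and determines it up to homology isomorphism. Over every field, both assertions fail without the hypothesis on $H_1$. We also show that transfer without a flatness hypothesis is possible exactly over von Neumann regular rings.
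\end{abstract}
\maketitle

\section{Introduction}

This paper takes up the transfer theorem of Saneblidze and Umble \cite{SU1}, \cite{SU2}, which passes from DG bialgebras to $A_\infty$-bialgebras; here we pass in the opposite direction. Fix a commutative ring $R$ with unity. An $A_\infty$-bialgebra is a chain complex $A$ with operations $\omega_m^n:A^{\otimes m}\to A^{\otimes n}$ of degree $m+n-3$, whose relations are governed by the biassociahedra $KK$. A morphism $G:A\Rightarrow B$ is a family of maps $g_m^n:A^{\otimes m}\to B^{\otimes n}$ of degree $m+n-2$, governed by the bimultiplihedra $JJ$. We write $\mu=\omega_2^1$, $\Delta=\omega_1^2$ and $g=g_1^1$. The morphism $G$ is an \emph{isomorphism} if $g$ is bijective, and a \emph{weak equivalence} if $g$ is a homology isomorphism. In the latter case the structure on $A$ is \emph{induced} from $B$.

The main theorem of \cite{SU1} asserts that an $A_\infty$-bialgebra $B$ induces a structure, unique up to isomorphism, on a perturbed free resolution $(RH,d+h)$ of its homology. It does not say which structures are induced by strict bialgebras, or how much of $B$ they remember. We answer both questions in the connected case.

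Call a complex $P$ \emph{connected} if it is non-negatively graded and degreewise projective, with $P_0=R\cdot1$ and $dP_1=0$. Write $P=R\oplus\bar P$, with projection $\epsilon:P\to R$. When $H$ is non-negatively graded and $H_0=R$, the complex $(RH,d+h)$ can be chosen connected. An $A_\infty$-bialgebra is \emph{connected} if its complex is, and if $1$ and $\epsilon$ are a unit for $\mu$ and a counit for $\Delta$ up to chain homotopy. No normalization is imposed on the higher operations. In a connected DG Hopf algebra or coalgebra, all axioms hold strictly. Our main result is:\smallskip

\noindent\textbf{Theorem \ref{main}.} \textit{Let $P$ be a connected complex such that $H_1(P)$ is finitely generated.}
\begin{enumerate}
\item[\textit{(i)}] (Transfer) \textit{A homology isomorphism $g$ from $P$ to a connected $A_\infty$-bialgebra, with $g(1)=1$, induces a connected structure on $P$, unique up to isomorphism.}
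\item[\textit{(ii)}] (Realization) \textit{Every connected $A_\infty$-bialgebra structure on $P$ is induced from a connected DG Hopf algebra.}
\item[\textit{(iii)}] (Completeness) \textit{Structures on $P$ induced from connected DG Hopf algebras $B$ and $B'$ are weakly equivalent if and only if there are homology isomorphisms of connected DG Hopf algebras $B\to U\leftarrow B'$.}
\end{enumerate}

Part (i) is due to Saneblidze and Umble; parts (ii) and (iii) are the new assertions. They need no hypothesis on $R$, or on $H_i$ for $i\geq2$. The hypothesis on $H_1$ is sharp: over every field, both (ii) and (iii) have counterexamples with $H_1$ of countable dimension (Theorem \ref{sharp}). Some hypothesis on the underlying modules is also needed. None is stated in \cite[Theorem 2]{SU1}, but without one transfer fails over $\mathbb Z$, and over every ring that is not von Neumann regular (Proposition \ref{regular}). Theorem \ref{cochain} is a version for cochains. We do not treat non-connected bialgebras.

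For DG algebras, the analogues of (ii) and (iii) are the familiar complements to Kadeishvili's theorem \cite{K1}, and follow from the bar-cobar resolution. For bialgebras the closest results are these. Fresse \cite{Fr} proved homotopy invariance for algebras over cofibrant props. In characteristic zero, Hoffbeck, Leray and Vallette proved a transfer theorem for properads \cite{HLV1}, and showed that weakly equivalent homotopy bialgebras are joined by strict maps through other \emph{homotopy} bialgebras \cite{HLV2}; they point out that the usual rectification procedure is unavailable. Also in characteristic zero, Ginot and Yalin \cite{GY} compare homotopy associative algebras in conilpotent coalgebras with $E_2$-algebras. Anick \cite{An} rectified homotopy cocommutative Hopf algebras up to homotopy in a range of dimensions, with small primes inverted. For coalgebras alone, rectification fails in general and holds under connectivity hypotheses by Koszul duality; see \cite{PRY1}, \cite{PRY2} and \cite{He}. To our knowledge, (ii) and (iii) are new even over $\mathbb Q$.

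The proof enlarges a Hopf algebra mapping to $A$ alternately as a coalgebra and as an algebra, until it has the correct cobar construction. The homotopy commutativity of that cobar construction then shows that it has the correct homology.

Section 2 describes the structure relations, and Section 3 composes and inverts morphisms. We extend morphisms over free products in Section 4 and study cobar constructions in Section 5. The main theorem is proved in Section 6. Section 7 contains applications and the counterexamples.

\section{Structure Relations}

Let $\theta_m^n$ $(m+n\geq3)$ and $\f_m^n$ be symbols with $m\geq 1$ inputs and $n\geq 1$ outputs, of degrees $m+n-3$ and $m+n-2$. Their \emph{size} is $m+n$. A composite of symbols is a directed graph, subject to the Koszul sign rule. Call such a graph \emph{admissible} if the paths ending at any one output form a planar tree whose leaves are all the inputs in order, and dually for the paths leaving any one input. Admissible graphs have no automorphisms and are closed under substitution. If the graph has $m$ inputs and $n$ outputs, each vertex has at most $m$ inputs and at most $n$ outputs, and the number of vertices of size at least 3 is bounded in terms of $m$ and $n$.

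Let $\G_k$ be the free abelian group on the admissible graphs describing maps $A_0^{\otimes m}\to A_k^{\otimes n}$ for a string $A_0\Rightarrow\cdots\Rightarrow A_k$. Thus edges have colors $0,\dots,k$; a vertex $\theta$ preserves the color and a vertex $\f$ raises it by one. Let $\pi:\G_k\to\G_0$ forget colors, erase the vertices $\f_1^1$, and send all other $\f_m^n$ to zero.

\begin{definition}\label{system}
A \textbf{system of structure relations} is a choice of elements $\partial\theta_m^n\in\G_0$ and $\partial\f_m^n\in\G_1$, with $m$ inputs and $n$ outputs, such that:
\begin{enumerate}
\item[\textit{(i)}] the derivation $\partial$ has degree $-1$ and $\partial^2=0$;
\item[\textit{(ii)}] for $m=1$ or $n=1$ these are the usual relations for $A_\infty$-(co)algebras and their morphisms, $\partial\theta_2^2$ is the Hopf relation, and $\partial\f_2^2$ is the boundary of the octagon $JJ_{2,2}$ of \cite[Figure 4]{SU1};
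\item[\textit{(iii)}] every admissible graph with two vertices, $m$ inputs and $n$ outputs has coefficient $\pm1$ in $\partial\theta_m^n$;
\item[\textit{(iv)}] for $m+n\geq 3$ we have $\pm\partial\f_m^n=(\f_1^1)^{\otimes n}\theta_m^n-\theta_m^n(\f_1^1)^{\otimes m}+Y$, where $\pi Y=0$ and all vertices in $Y$ have size less than $m+n$.
\end{enumerate}
\end{definition}

The cellular boundaries of $KK$ and $JJ$ have this form. Their cells are indexed by iterated products of transverse pairs, which are admissible; the graphs in (iii) index facets; and (iv) expresses $JJ_{n,m}$ as a subdivision of $KK_{n,m}\times I$. The construction of these cell complexes for $m,n\geq4$ was completed in \cite{SU2}. Our proofs do not depend on it: Proposition \ref{exist} constructs a system directly, and our results hold for every system.

Let $\nabla$ denote the differential in a Hom complex. The defining equations of structures and morphisms are $\nabla\omega_m^n=(\partial\theta_m^n)(\omega)$ and $\nabla g_m^n=(\partial\f_m^n)(G)$. DG bialgebras are $A_\infty$-bialgebras by (ii), and strict maps are morphisms by (iv).

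The next lemma is an integral analogue of the two-colored resolution in \cite[Section 1.2]{HLV2}.

\begin{lemma}\label{cyl}
The map $\pi:\G_k\to\G_0$ is a surjective chain map with acyclic kernel. This remains true
\begin{enumerate}
\item[\textit{(a)}] on the subcomplexes spanned by graphs whose vertices have size less than a given $N\geq3$, where only the relations of those sizes are used;
\item[\textit{(b)}] after adjoining to $\G_1$ two symbols $h$ and $\partial h$, killed by $\pi$, with the inputs and outputs of some $\f_m^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give a vertex of size $s$ a weight $w_s$, with $w_2=0$. Let the weights grow so fast that $\partial\theta_m^n$ and the term $Y$ in (iv) have total weight less than $w_{m+n}$. Filter by total weight. The graded differential vanishes on $\G_0$, and $\gr\G_k$ is a direct sum indexed by the graphs $\Gamma$ of $\G_0$. The summand of $\Gamma$ is the cellular chain complex of the union of cubes
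\[
\{t\in[0,k]^{\mathrm{Vert}\,\Gamma}\mid \lceil t_u\rceil\leq\lfloor t_v\rfloor\text{ for every edge }u\to v\}.
\]
Here an integer coordinate stands for a vertex $\theta$ of that color, and a non-integer coordinate for a vertex $\f$. This space is contractible: slide the coordinates to $0$ one at a time, each after those of its predecessors. Since $\gr\pi$ is the augmentation, the first assertion and (a) follow.

In (b), the graphs containing a new symbol span a direct summand. Filter it by the total degree of the other vertices. The graded complex is a sum of positive tensor powers of the acyclic complex $\langle h,\partial h\rangle$, so it is acyclic.
\end{proof}

\begin{proposition}\label{exist}
Systems of structure relations exist.
\end{proposition}

\begin{proof}
For the $\theta_m^n$ we carry out Markl's argument \cite{Ma}, which rests on Kontsevich's $\frac12$-props \cite{MV}, over $\mathbb Z$ and within admissible graphs. Let $\partial_0\theta_m^n$ be the sum of the two-vertex graphs with the signs of \cite{Ma}, so that $\partial_0^2=0$.

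Call an internal edge \emph{thin} if it is the only output of its source or the only input of its target. Contracting a thin edge preserves admissibility and does not change which other edges are thin. Hence $(\G_0,\partial_0)$ is a direct sum, over graphs without thin edges, of tensor products over their vertices of complexes $T_i^j$. Here $T_i^j$ is spanned by the trees with $i$ inputs, $j$ outputs and only thin internal edges.

If $i=1$ or $j=1$, then $T_i^j$ is the chain complex of an associahedron. Otherwise each tree consists of a tree of products joined to a tree of coproducts, either at a vertex or by an edge. Splitting that vertex is a bijection from the first kind to the second, so $T_i^j$ is the cone of an isomorphism and is acyclic. Therefore, in arity $(m,n)$ with $m,n\geq2$, the $\partial_0$-homology is $\mathbb Z$ in degree $0$. It is carried by the complete bipartite graph, whose genus (first Betti number) is positive.

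Use the prescribed relations in the cases (ii), and proceed by induction on size, arranging that $\partial-\partial_0$ raises genus. Let $m,n\geq2$ and $m+n\geq5$. The graphs of arity $(m,n)$ and positive genus have vertices of smaller size, so they span a complex $Z$ on which $\partial$ is already defined. By the genus filtration, $H(Z)=\mathbb Z$ in degree $0$, and the sum of coefficients detects it. The cycle $\partial\partial_0\theta_m^n\in Z$ has either positive degree or coefficient sum zero. So it equals $\partial X$ with $X\in Z$. Set $\partial\theta_m^n=\partial_0\theta_m^n-X$.

Finally, $\partial\big((\f_1^1)^{\otimes n}\theta_m^n-\theta_m^n(\f_1^1)^{\otimes m}\big)$ is a cycle in $\ker\pi$ with vertices of size less than $m+n$. Lemma \ref{cyl}(a) provides the required $Y$.
\end{proof}

Consider a term of $\partial\f_m^n$ containing a vertex $\f_{m-1}^n$. Its other vertices have degree $0$, so by admissibility it has one of $m+1$ \emph{types}. Type $i$, for $0<i<m$, is
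\[
\f_{m-1}^n(\one^{\otimes i-1}\otimes\theta_2^1\otimes\one^{\otimes m-i-1}).
\]
In type $0$ the vertex receives the inputs $2,\dots,m$, and its outputs are multiplied on the left by the outputs of a degree $0$ graph applied to the first input. Type $m$ is the mirror image. When $(m,n)=(2,1)$ we count each of the three occurrences of $\f_1^1$ as a term. Let $\delta h$ denote the sum of all these terms with $h$ substituted for $\f_{m-1}^n$. The next lemma says that $\delta$ has the signs of a Hochschild coboundary.

\begin{lemma}\label{hoch}
The coefficients of the terms of type $i$ add up to $\pm(-1)^i$, where the first sign depends only on $m$ and $n$.
\end{lemma}

\begin{proof}
Call this sum $c_i^{m,n}$. Let $b^{m,n}$ be the coefficient of $(\theta_1^2\otimes\one^{\otimes n-2})\f_m^{n-1}$ in $\partial\f_m^n$. By (ii), the lemma holds if $n=1$ or $m=n=2$, and $b^{m,n}=\pm1$ if $m=1$ or $m=n=2$.

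Let $m,n\geq2$ and $m+n\geq5$. Take the terms of $\partial^2\f_m^n=0$ having just one vertex of positive degree. Sort them by the label of that vertex and by the inputs or outputs joined to each of its edges, and add the coefficients in each class. Terms of $\partial\f_m^n$ with two or more vertices of positive degree contribute nothing, because the boundary of a symbol of degree $1$ has coefficient sum zero.

Consider the vertex $\theta_m^{n-1}$ of color $0$ whose first outgoing edge leads to outputs $1$ and $2$. By (iii) and (iv), its class gives $b^{m,n}=\pm1$. The vertex $\f_{m-1}^{n-1}$, with the same outputs and with inputs of type $i$, gives
\[
c_i^{m,n}b^{m-1,n}+b^{m,n}c_i^{m,n-1}=0.
\]
The lemma follows by induction on $n$.
\end{proof}

\section{Morphisms Composed}

\begin{proposition}\label{calc}
\begin{enumerate}
\item[\textit{(i)}] Morphisms $K:A\Rightarrow U$ and $G:U\Rightarrow B$ have a composite $G\circ K$ with first component $gk$. For $m+n\geq3$, its $(m,n)$-component is $g^{\otimes n}k_m^n$ plus terms involving only components of $K$ of smaller size.
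\item[\textit{(ii)}] Let $F:A\Rightarrow B$ be a morphism and let $h:A^{\otimes m}\to B^{\otimes n}$ have degree $m+n-1$. There is a morphism $\bar F$ with $\bar f_m^n=f_m^n+\nabla h$, and with $\bar f_i^j=f_i^j$ unless $i\geq m$ and $j\geq n$. If $\nabla h=0$, then also $\bar f_{m+1}^n=f_{m+1}^n+\delta h$.
\item[\textit{(iii)}] A chain homotopy equivalence $g$ from a complex to an $A_\infty$-bialgebra induces a structure on that complex.
\item[\textit{(iv)}] Let $F:A\Rightarrow B$ and $G:U\Rightarrow B$ be morphisms, where $g$ is a chain homotopy equivalence. Every chain map $k:A\to U$ with $gk\simeq f$ extends to a morphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $\f$ and $\f'$ for the two families of morphism symbols in $\G_2$. We construct $c_m^n\in\G_2$ with $\partial c_m^n=(\partial\f_m^n)(c)$ and $\pi c_m^n=\pi\f_m^n$, starting from $c_1^1={\f'}_1^1\f_1^1$. Put
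\[
a=({\f'}_1^1)^{\otimes n}\f_m^n+{\f'}_m^n(\f_1^1)^{\otimes m}.
\]
By induction and Definition \ref{system}(iv), $(\partial\f_m^n)(c)-\partial a$ is a cycle in $\ker\pi$ whose vertices have size less than $m+n$. Add to $a$ a primitive supplied by Lemma \ref{cyl}(a).

(ii) In the complex of Lemma \ref{cyl}(b) we construct $\bar\f_i^j$ with $\partial\bar\f_i^j=(\partial\f_i^j)(\bar\f)$ and $\pi\bar\f_i^j=\pi\f_i^j$. Put $\bar\f_i^j=\f_i^j$ unless $i\geq m$ and $j\geq n$. Put $\bar\f_m^n=\f_m^n+\partial h$ and $\bar\f_{m+1}^n=\f_{m+1}^n+\delta h$, adding $\pm\theta_2^1(h\otimes\partial h)$ to the latter when $m=n=1$. These satisfy their equations. The other elements exist by induction on size, since $(\partial\f_i^j)(\bar\f)$ is a cycle in $\ker\pi$.

(iii) This is the Transfer Algorithm of \cite{SU1}. Inductively, $z=(\partial\theta_m^n)(\omega)$ is a cycle, and $g^{\otimes n}z$ is a boundary because $\partial^2\f_m^n=0$. Choose $\omega_m^n$ with $\nabla\omega_m^n=z$. Then correct it by a cycle so that the cycle $(\partial\f_m^n)(G)$ becomes a boundary $\nabla g_m^n$. We have used only that composition with $g^{\otimes n}$ is a homology isomorphism of Hom complexes.

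(iv) By (ii) we may assume $gk=f$. List the arities in order of size. Suppose that $K$ is defined and $G\circ K=F$ in the arities before $(m,n)$. Then $z=(\partial\f_m^n)(K)$ is a cycle. Evaluating $\partial c_m^n=(\partial\f_m^n)(c)$ gives
\[
g^{\otimes n}z+\nabla c'=\nabla f_m^n,
\]
where $c'$ is the sum of the additional terms in (i). Hence $z=\nabla k_m^n$ for some $k_m^n$, and $g^{\otimes n}k_m^n+c'-f_m^n$ is a cycle. Correct $k_m^n$ by a cycle to make it a boundary $\nabla h$, and replace $F$ by $\bar F$. The earlier arities are unaffected, so the induction continues.
\end{proof}

Homology isomorphisms of connected complexes, or of complexes over a field, are chain homotopy equivalences. Taking $F$ to be the identity in (iv) therefore inverts weak equivalences between such objects. So weak equivalence is an equivalence relation on them. The proofs above apply equally to filtered complexes and filtration-preserving maps, and to complete filtered complexes with the completed tensor product.

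\section{Extension of Morphisms}

Throughout Sections 4 and 5, $A$ is a connected $A_\infty$-bialgebra, and morphisms to $A$ satisfy $g(1)=1$. For weak equivalences this is automatic, since $g(1)$ is an invertible idempotent of $R$.

The \emph{defect} of an arbitrary family $G=\{g_m^n\}$ is $e_m^n=\nabla g_m^n-(\partial\f_m^n)(G)$. Since $\partial^2=0$,
\begin{equation}\label{bianchi}
\nabla e_m^n=-\delta e_{m-1}^n+\cdots,
\end{equation}
where the right side is a signed sum of the terms of $(\partial\f_m^n)(G)$ with one factor $g_i^j$ replaced by $e_i^j$.

Suppose that the omitted input in a term of type $0$ or $m$ equals $1$. Then the term acts through $\mu(1\otimes-)^{\otimes n}$ or $\mu(-\otimes1)^{\otimes n}$, and both are chain homotopic to the identity. In particular, regard a cycle $y\in A^{\otimes n}$ as a cochain on $R^{\otimes m}$. By Lemma \ref{hoch}, $[\delta y]$ is an alternating sum of $m+2$ copies of $[y]$, so
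\begin{equation}\label{odd}
[\delta y]=\pm[y]\quad\text{when $m$ is odd.}
\end{equation}

\begin{lemma}\label{unit}
\begin{enumerate}
\item[\textit{(i)}] There is a morphism $\eta:R\Rightarrow A$.
\item[\textit{(ii)}] Given such an $\eta$ and a morphism $F:B\Rightarrow A$ from a connected DG Hopf algebra, there is a morphism with first component $f$ whose restriction to $R$ is $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Start with $\eta_1^1(1)=1$ and $\eta_2^1=0$, and use induction on $n$ and then on $m$. Let $z=e_m^n$ be the first defect not known to vanish. By (\ref{bianchi}), $z$ is a cycle and $\delta z$ is a boundary. If $m$ is odd, then $[z]=0$ by (\ref{odd}). If $m$ is even, adding $\pm z$ to $\eta_{m-1}^n$ preserves the earlier equations and makes $[z]=0$, again by (\ref{odd}). In either case we can then correct $\eta_m^n$ to make $z=0$.

(ii) Order the arities by size and then by $n$. Let $(m,n)$ be the first in which $y=(f_m^n-\eta_m^n)(1,\dots,1)$ is nonzero. Comparing the equations for $F$ and $\eta$ in arities $(m,n)$ and $(m+1,n)$ shows that $y$ is a cycle and $\delta y$ is a boundary. If $m$ is odd, then $[y]=0$. If $m$ is even, Proposition \ref{calc}(ii) with $h=\pm y\epsilon^{\otimes m-1}$ makes $[y]=0$. Now write $y=dw$, and apply it with $h=-w\epsilon^{\otimes m}$ to make $y=0$. Neither change affects an earlier arity, so the process converges.
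\end{proof}

The free product $B\sqcup B'$ of connected DG Hopf algebras is a connected DG Hopf algebra. Call an inclusion $B\subset C$ of connected DG coalgebras an \emph{extension} if $C/B$ is degreewise projective. When $B$ is a Hopf algebra, put
\[
B\langle C\rangle=T(\bar C)\big/\big(b\otimes b'-bb'\mid b,b'\in\bar B\big).
\]
This is a connected DG Hopf algebra, with the coproduct that extends that of $C$ multiplicatively. If $\bar C=\bar B\oplus V$ as graded modules, its underlying graded algebra is $B\sqcup T(V)$. Hence $C\subset B\langle C\rangle$ is an extension.

\begin{proposition}\label{extend}
Let $G:B\Rightarrow A$ be a morphism from a connected DG Hopf algebra.
\begin{enumerate}
\item[\textit{(i)}] If $G':B'\Rightarrow A$ is another, which agrees with $G$ on $R$, then $G$ and $G'$ have a common extension $B\sqcup B'\Rightarrow A$.
\item[\textit{(ii)}] If $B\subset C$ is an extension and $G':C\Rightarrow A$ is an $A_\infty$-coalgebra morphism extending $\{g_1^n\}$, then $G$ and $G'$ have a common extension $B\langle C\rangle\Rightarrow A$.
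\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be $B\sqcup B'$ or $B\langle C\rangle$, and in case (i) put $V=\bar B'$. We use induction on $n$. Assume that all $g_m^j$ with $j<n$ are defined on $Q$ and have zero defect. Regard $g^n=\{g_m^n\}_m$ as one map on the unnormalized bar complex
\[
\mathbb B=\bigoplus_{m\geq1}Q^{\otimes m}.
\]
We write its elements as words $q_1|\cdots|q_m$, where each bar has degree $1$ and boundary $1$. A \emph{proper subword} is obtained by taking a proper interval of the entries and possibly multiplying adjacent ones.

In an admissible graph with $n$ outputs, a vertex with $n$ outputs is preceded by a planar forest on an interval of the inputs. Since $Q$ is strict, a vertex $\f_i^n$ in a nonzero term of $(\partial\f_m^n)(G)$ therefore receives a proper subword, unless the term has one of the types $1,\dots,m-1$. By Lemma \ref{hoch} those types give the bar differential. After multiplying the components by signs depending only on $m$ and $n$, we obtain
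\begin{equation}\label{triangular}
e^n=Dg^n-\Psi,
\end{equation}
where $D$ is the differential of $\Hom(\mathbb B,A^{\otimes n})$. The value of $\Psi$ on a word involves $g^n$ only on proper subwords. Likewise, (\ref{bianchi}) shows that $De^n$ vanishes on a word if $e^n$ vanishes on its proper subwords.

\emph{Step 1: adjacent units.} In case (i), $g^n$ is given, with zero defect, on the sum $S$ of the bar complexes of $B$ and $B'$. In case (ii), let $S$ be spanned by the bar complex of $B$ and the words $1|\cdots|1|v|1|\cdots|1$, with $v\in V$ preceded by $a$ units and followed by $b$ units. We define $g^n$ on these words by induction on the \emph{level} $s=a+b$. Level $0$ is given.

Let $M=\Hom(C/B,A^{\otimes n})$. A cochain on level $s$ is a family $y_{a,b}\in M$. By Lemma \ref{hoch} and the remark before (\ref{odd}), $\delta$ acts on families in $H(M)$ by
\[
(\delta y)_{a,b}=\pm\big(\chi_a\,y_{a-1,b}+(-1)^{a+1}\chi_b\,y_{a,b-1}\big).
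\]
Here $\chi_a=1$ if $a$ is positive and even, and $\chi_a=0$ otherwise. This complex is isomorphic to $H(M)$ tensored with the tensor square of
\[
\mathbb Z\xrightarrow{0}\mathbb Z\xrightarrow{1}\mathbb Z\xrightarrow{0}\mathbb Z\xrightarrow{1}\cdots.
\]
So it is exact in positive levels, and $\delta$ vanishes on level $0$.

Suppose that the defect vanishes below level $s\geq1$. Define $g^n$ arbitrarily on level $s$, and let $z$ be its defect there. By (\ref{bianchi}), $z$ is a family of cycles of $M$ and $\delta[z]=0$. Hence $[z]=\delta[y]$ for a family $y$ of cycles on level $s-1$, with $y=0$ if $s=1$. Adding $y$ to $g^n$ preserves the earlier equations and makes $z$ a boundary. Now correct $g^n$ on level $s$ to make $z=0$. Each level is corrected at most twice, so we obtain $g^n$ on $S$ with zero defect.

\emph{Step 2: the remaining words.} The module $\mathbb B$ is a direct sum of tensor products indexed by strings of bars and \emph{letters} from $\bar B$ or $V$. Call the gap between consecutive letters \emph{bound} if both lie in $\bar B$, or, in case (i), both lie in $\bar B'$. Call it \emph{free} otherwise. A bound gap contains at least one bar, while a free gap may contain any number. The strings outside $S$ are exactly those having a free gap.

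Assign to a string the triple
\[
(\text{number of letters from }V,\ \text{number of letters},\ \text{number of outer bars}),
\]
where an outer bar is one before the first letter or after the last. Order the triples lexicographically. The differential does not raise the triple, and passing to a proper subword lowers it. For a triple $\kappa$, let $F'\subset F$ be spanned by $S$ together with the strings of triple $<\kappa$ and $\leq\kappa$ respectively.

The quotient $F/F'$ is a direct sum of shifted tensor products, with one complex for each letter and one for each gap. The complex of a free gap has one generator in each degree $k\geq0$, namely $k$ bars. Its differential in degree $k$ is an alternating sum of $k$ identity maps, so it is contractible. Hence $F/F'$ is contractible.

Suppose that $e^n$ vanishes on $F'$, and extend $g^n$ arbitrarily to $F$. Then $e^n$ is a cycle of $\Hom(F/F',A^{\otimes n})$, so $e^n=D\varphi$ for some $\varphi$ vanishing on $F'$. Replacing $g^n$ by $g^n-\varphi$ does not change $\Psi$ on $F$, and by (\ref{triangular}) it makes $e^n$ vanish there. Transfinite induction on $\kappa$ completes the construction of $g^n$.
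\end{proof}

\section{Cobar Constructions}

We use two standard facts about a complex that is complete for a decreasing filtration $F_0\supset F_1\supset\cdots$. First, its $H_i$ vanishes if $H_i(\gr_p)=0$ for all $p$. Second, a filtered map of such complexes is a homology isomorphism if it induces an isomorphism on some page of the spectral sequence \cite[Theorem 5.5.11]{We}.

For a connected DG coalgebra $C$, let $\Omega C=T(s^{-1}\bar C)$ be the cobar construction and $\hat\Omega C$ its completion by word length. The universal twisting cochain $\tau:C\to\Omega C$ satisfies $\tau(1)=0$ and $\nabla\tau=\tau\smile\tau$.

The operations $\omega_1^n$ define a differential $d$ on $\prod_{n\geq0}(s^{-1}A)^{\otimes n}$. An $A_\infty$-coalgebra morphism $C\Rightarrow A$ is the same as a map $t$ of degree $-1$ from $C$ to its augmentation ideal with $\nabla t=t\smile t$. Fix a morphism $G:B\Rightarrow A$ from a connected DG Hopf algebra, and let $\gamma=t(1)=s^{-1}1+\cdots$ be the corresponding element. Then $d\gamma=\gamma^2$, so
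\[
E=\Big(\prod_{n\geq0}(s^{-1}A)^{\otimes n},\ d-[\gamma,-]\Big)
\]
is an augmented DG algebra. By passing from $t$ to $t-\gamma\epsilon$, we identify the $A_\infty$-coalgebra morphisms $C\Rightarrow A$ having $t(1)=\gamma$ with the maps of augmented DG algebras $\Omega C\to E$.

Put $W=s^{-1}\bar A$. Then $E$ is the completed tensor algebra on $R\gamma\oplus W$, and its differential sends $\gamma$ to $-\gamma^2$. Let $J$ be the closed ideal generated by $\gamma$. The quotient
\[
L=E/J=\prod_{p\geq0}W^{\otimes p}
\]
is a non-negatively graded DG algebra.

\begin{lemma}\label{norm}
The projection $E\to L$ is a homology isomorphism.
\end{lemma}

\begin{proof}
Filter $J$ by word length. The first page is the homology for the differential of $W$, and $d^1$ is induced by the quadratic part of the differential. On $W$, the components of this quadratic part in $\gamma W$ and $W\gamma$ are given by $(\epsilon\otimes\one)\Delta-\one$ and $(\one\otimes\epsilon)\Delta-\one$. These are null-homotopic. The remaining component lies in $W\otimes W$.

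Filter the first page by the number $p$ of letters from $W$, which is bounded in each word length. The graded pieces are
\[
H(W^{\otimes p})\otimes\ker\big(T(\gamma)^{\otimes p+1}\to R\big),
\]
with differential $\gamma\mapsto-\gamma^2$. This sends $\gamma^k$ to $-\gamma^{k+1}$ for odd $k$ and to zero for even $k$. So the kernel is contractible, the second page vanishes, and $J$ is acyclic.
\end{proof}

\begin{proposition}\label{approx}
There is an extension $B\subset U$ of connected DG Hopf algebras, and an extension of $G$ to $U$, such that the induced map $\phi:\Omega U\to L$ is a homology isomorphism.
\end{proposition}

\begin{proof}
Put $B_0=B$, and suppose that $B_i\Rightarrow A$ has been constructed. By Lemma \ref{norm}, $E$ has no homology in negative degrees. So by freely adjoining generators of non-negative degree, we can factor $\Omega B_i\to E$ through a homology isomorphism $N_i\to E$ of augmented DG algebras.

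The bar construction $C_i=\BAR N_i$ is a connected DG coalgebra. The adjoint $B_i\to C_i$ of the inclusion $\Omega B_i\subset N_i$ is split injective as a map of graded modules, so it is an extension. The counit $\Omega C_i\to N_i$ is a homology isomorphism \cite{HMS}. Thus $\Omega C_i\to E$ is a homology isomorphism extending $\Omega B_i\to E$. Apply Proposition \ref{extend}(ii) to the corresponding morphism $C_i\Rightarrow A$, to obtain $B_{i+1}=B_i\langle C_i\rangle\Rightarrow A$.

Let $U$ be the union of $B_0\subset C_0\subset B_1\subset C_1\subset\cdots$. As the union of the $B_i$, it is a Hopf algebra with a morphism to $A$. Since $\Omega U$ is the union of the $\Omega C_i$, the map $\Omega U\to E\to L$ is a homology isomorphism.
\end{proof}

It remains to pass from cobar constructions back to homology. The next proof uses the $\smile_1$-product on the cobar construction of a bialgebra \cite{K2}, and an algebraic form of Dwyer's convergence argument for nilpotent actions \cite{Dw}.

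\begin{lemma}\label{koszul}
Let $U$ be a connected DG Hopf algebra, and write $\Omega=\Omega U$ and $\hat\Omega=\hat\Omega U$. Suppose that the augmentation ideal $\mathfrak a$ of $H_0\Omega$ is generated by the classes of $x_i=\tau(v_i)$, where $v_1,\dots,v_r\in U_1$. Then there is a non-negatively graded right DG $\Omega$-module $K$, built from $\Omega$ by finitely many mapping cones, such that $H_0K=H_0\Omega/\mathfrak a$ and $K\to K\otimes_\Omega\hat\Omega$ is a homology isomorphism.
\end{lemma}

\begin{proof}
An element $v\in U_1$ is a primitive cycle. So $\rho(u)=vu$ is a coderivation with $\nabla\rho=0$. Put $x=\tau(v)$, and let $h$ be the degree $1$ derivation of $\Omega$ with $h\tau=\tau\rho-x\epsilon$. Applying $\nabla$ to this equation gives
\[
(\nabla h)\tau=(h\tau-\tau\rho)\smile\tau-\tau\smile(h\tau-\tau\rho)=\tau x-x\tau.
\]
Hence $(\nabla h)(w)=wx-xw$ for all $w\in\Omega$. In particular, $x$ is central in $H\Omega$.

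Let $N$ be a right DG $\Omega$-module that is free as a graded module. Choose a degree $1$ map $h_N$ with $h_N(nw)=h_N(n)w+(-1)^{|n|}nh(w)$. Then
\[
n\longmapsto nx-(\nabla h_N)(n)
\]
is an $\Omega$-linear chain map, and it induces right multiplication by $x$ on homology.

Put $K_0=\Omega$, and let $K_i$ be the cone of this endomorphism of $K_{i-1}$ for $x=x_i$. Then $H(K_i)$ is an extension of the shifted kernel of $x_i$ on $H(K_{i-1})$ by its cokernel. Thus $K=K_r$ has $H_0K=H_0\Omega/\mathfrak a$. Moreover, each $H_qK$ has a finite filtration whose quotients are killed by $\mathfrak a$.

For any non-negatively graded right DG $\Omega$-module $N$, form the twisted tensor product $N^\flat=N\otimes_\tau U\otimes_\tau\Omega$. This is the standard two-term resolution of a module over a tensor algebra, so $N^\flat\to N$ is a homology isomorphism. Let $N^\wedge$ be its completion by word length in the last factor, and put $\Phi(N)=N^\wedge/N^\flat$. The functor $\Phi$ is exact, and it has three further properties.
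\begin{enumerate}
\item If $N$ is concentrated in degrees $\geq q$, then so is $\Phi(N)$.
\item If $N$ is acyclic, then so is $\Phi(N)$. Indeed, filtering by degree in $U$ shows that $N\otimes_\tau U$ is acyclic, and $\gr_pN^\wedge=(N\otimes_\tau U)\otimes(s^{-1}\bar U)^{\otimes p}$.
\item If $\bar\Omega$ acts trivially on $N$, then $\Phi(N)$ is acyclic. Indeed, $N^\flat$ is then the cone of $N\otimes\bar\Omega\subset N\otimes\Omega$, and $N^\wedge$ is the cone of the completed inclusion. Both inclusions have cokernel $N$.
\end{enumerate}
Let $K_{\geq q}\subset K$ consist of the $q$-cycles and all elements of higher degree. By (2), (3) and the filtrations of the modules $H_iK$, each map $\Phi(K_{\geq q})\to\Phi(K)$ is a homology isomorphism. By (1), $\Phi(K)$ is acyclic.

Since $K$ is finite free as a graded module, $K^\wedge=K\otimes_\Omega\Omega^\wedge$. The map of left modules $\Omega^\wedge\to\hat\Omega$, given by $w\otimes u\otimes w'\mapsto w\epsilon(u)w'$, is a homology isomorphism. Indeed, on each graded piece it is induced by the augmentation of the acyclic construction $\Omega\otimes_\tau U$. As $K\otimes_\Omega-$ preserves homology isomorphisms, so is the composite $K^\flat\to K^\wedge\to K\otimes_\Omega\hat\Omega$ a homology isomorphism. This composite factors through $K^\flat\to K$, and the lemma follows.
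\end{proof}

\section{Rectification of $A_\infty$-Structure}

\begin{theorem}[\textbf{The Rectification}]\label{rect}
Let $A$ be a connected $A_\infty$-bialgebra such that $H_1(A)$ is finitely generated. Every morphism $G:B\Rightarrow A$ from a connected DG Hopf algebra, with $g(1)=1$, extends to a weak equivalence $U\Rightarrow A$ on a connected DG Hopf algebra $U\supset B$.
\end{theorem}

\begin{proof}
Take $U$ and $\phi:\Omega=\Omega U\to L$ from Proposition \ref{approx}. For $u\in\bar U$, the leading term of $\phi\tau(u)$ is $s^{-1}g(u)$. The composite
\[
H_0\bar\Omega\cong H_0\bar L\to H_0W=H_1A
\]
is onto, so we can choose $v_1,\dots,v_r\in U_1$ whose images generate $H_1A$. Put $x_i=\tau(v_i)$. Then $W_0=\sum_iR\,s^{-1}g(v_i)+dW_1$. Successive approximation in word length gives
\[
\bar L_0=\sum_{i=1}^r\phi(x_i)L_0+dL_1.
\]
Hence the $x_i$ generate $\mathfrak a$, and Lemma \ref{koszul} provides a module $K$.

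Extend $\phi$ continuously to $\psi:\hat\Omega\to L$. Let $X$ be the cone of the restriction of $\psi$ to augmentation ideals, regarded as a left $\Omega$-module. In the sequence
\[
K\to K\otimes_\Omega\hat\Omega\to K\otimes_\Omega L,
\]
the first map and the composite are homology isomorphisms. Therefore $K\otimes_\Omega X$ is acyclic.

The complex $X=F_1X$ is complete for word length, and $\gr_pX$ is the cone of $(s^{-1}\bar g)^{\otimes p}$, where $\bar g:\bar U\to\bar A$. Suppose that $g$ is not a homology isomorphism, and let $q$ be least with $H_q(\gr_1X)\neq0$. The complexes $s^{-1}\bar U$ and $W$ are projective and non-negatively graded. So $H_i(\gr_pX)=0$ for all $p$ and all $i<q$, and by completeness $H_i(F_pX)=0$ in the same range.

It follows that $H_qX\to H_q(\gr_1X)$ is onto. This map kills $\mathfrak aH_qX$. Since $H_qX$ is the lowest homology of $X$,
\[
H_q(K\otimes_\Omega X)=H_0K\otimes_{H_0\Omega}H_qX=H_qX/\mathfrak aH_qX\neq0.
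\]
This contradicts the acyclicity of $K\otimes_\Omega X$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $P$ be a connected complex such that $H_1(P)$ is finitely generated.
\begin{enumerate}
\item[\textit{(i)}] (Transfer) A homology isomorphism $g$ from $P$ to a connected $A_\infty$-bialgebra, with $g(1)=1$, induces a connected structure on $P$, unique up to isomorphism.
\item[\textit{(ii)}] (Realization) Every connected $A_\infty$-bialgebra structure on $P$ is induced from a connected DG Hopf algebra.
\item[\textit{(iii)}] (Completeness) Structures on $P$ induced from connected DG Hopf algebras $B$ and $B'$ are weakly equivalent if and only if there are homology isomorphisms of connected DG Hopf algebras $B\to U\leftarrow B'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Existence is Proposition \ref{calc}(iii). The structure is connected because $g$ is a chain homotopy equivalence that preserves $1$ and $\epsilon$, and preserves $\mu$ and $\Delta$ up to homotopy. Uniqueness is Proposition \ref{calc}(iv) with $k=\one$.

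(ii) Let $A$ be $P$ with the given structure. Lemma \ref{unit}(i) gives a morphism $R\Rightarrow A$, and Theorem \ref{rect} extends it to a weak equivalence $U\Rightarrow A$. Its inverse $A\Rightarrow U$ exhibits the structure as induced from $U$.

(iii) Sufficiency follows from Section 3. Conversely, let $A$ be one of the two structures. By Section 3 there are weak equivalences $B\Rightarrow A$ and $B'\Rightarrow A$. By Lemma \ref{unit}(ii) we may assume that they agree on $R$. Proposition \ref{extend}(i) extends them to $B\sqcup B'$. Theorem \ref{rect} extends this further to a weak equivalence $U\Rightarrow A$ with $U\supset B\sqcup B'$. The inclusions of $B$ and $B'$ in $U$ are then homology isomorphisms.
\end{proof}

For cochains over a field no finiteness is needed, provided that we allow $\mathbb Z$-graded Hopf algebras whose coalgebras are conilpotent.

\begin{theorem}\label{cochain}
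Let $R$ be a field, and let $P=R\oplus\bar P$ be a direct sum of complexes with $\bar P$ in negative degrees. The conclusions of Theorem \ref{main}(ii) and (iii) hold for structures on $P$ having $1$ and $\epsilon$ as homotopy unit and counit, with conilpotent DG Hopf algebras in place of connected ones.
\end{theorem}

\begin{proof}
Section 4 and Lemma \ref{norm} do not use the sign of the grading. Free products and $B\langle C\rangle$ preserve conilpotence, since products of conilpotent elements are conilpotent. Thus Proposition \ref{approx} holds, with generators of arbitrary degree in $N_i$. Now $W$ lies in degrees $\leq-2$, so $L=T(W)$. The map $\bar U\to A/R$ is the composite
\[
\bar U\to\overline{\BAR}\,\Omega U\to\overline{\BAR}\,L\to s(\bar L/\bar L^2).
\]
The first map is the bar-cobar unit and the second is $\BAR\phi$, so both are homology isomorphisms. For the third, filter by the number of letters from $W$, which is bounded in each degree, and use the bar homology of a tensor algebra. This proves the analogue of Theorem \ref{rect}. The rest of the proof is unchanged.
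\end{proof}

\section{Applications and Examples}

Over a field we may take $P=H$ with zero differential. Weak equivalences are then isomorphisms, and Theorem \ref{main} gives:

\begin{corollary}
Over a field, transfer is a bijection between
\begin{enumerate}
\item connected DG Hopf algebras with $\dim H_1<\infty$, up to chains of homology isomorphisms, and
\item connected $A_\infty$-bialgebras $H$ with zero differential and $\dim H_1<\infty$, up to isomorphism.
\end{enumerate}
In particular, such a DG Hopf algebra is formal as a Hopf algebra if and only if its induced structure is isomorphic to one with $\omega_m^n=0$ for $m+n\geq4$.
\end{corollary}

For example, let $X$ be simply connected and let $F$ be a field with $\dim\pi_2(X)\otimes F<\infty$. The normalized singular chains on the Moore loop space, with all vertices at the identity, form a connected DG Hopf algebra. The $A_\infty$-bialgebra $H_*(\Omega X;F)$ of \cite{SU1} determines this Hopf algebra up to homology isomorphism.

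We now show that the hypothesis on $H_1$ cannot be removed.

\begin{theorem}\label{sharp}
Over every field $F$ there exist, with $H_1$ of countable dimension,
\begin{enumerate}
\item[\textit{(i)}] a connected $A_\infty$-bialgebra that is not weakly equivalent to any DG bialgebra;
\item[\textit{(ii)}] two connected DG Hopf algebras that induce isomorphic structures on homology, but are not joined by any chain of homology isomorphisms, even of DG coalgebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda=F[X]\otimes\wedge(Y)$. Here $X$ is a countable set of variables of degree $0$ and weight $1$, and $Y$ is a countable set of exterior generators of degree $1$ and weight $2$. Hats now denote completion by weight. Let $\mathfrak m$ be the augmentation ideal of $\hat\Lambda$, and let $\mathfrak n=\mathfrak m_0$. We use the following fact, a form of the usual lower bound for the strength of a polynomial (cf.\ \cite{AH}).
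\begin{itemize}
\item[$(*)$] If $v_1,v_2,\ldots\in X$ are distinct, then no finitely generated ideal of $\hat\Lambda_0$ contained in $\mathfrak n$ contains infinitely many of the powers $v_j^j$.
\end{itemize}
Indeed, suppose that such an ideal has $N$ generators. Keep $N+1$ of the variables whose powers it contains, and set all others to zero. The result contradicts Krull's height theorem.

A family $r=(r_y)_{y\in Y}$ of power series of order at least $3$ defines a differential $dy=r_y$ on $\hat\Lambda$. Let $\hat B(r)$ be the completed bar construction, with the shuffle product. It is a complete filtered DG Hopf algebra. Its differential is that of $\BAR\Lambda$ plus a perturbation that raises weight. The homology of $\BAR\Lambda$ is the Hopf algebra $H=\wedge(sX)\otimes\Gamma(sY)$, on which weight equals degree.

Choose a weight-preserving contraction of $\BAR\Lambda$ onto $H$. The perturbation lemma gives a filtered chain homotopy equivalence $g:H\to\hat B(r)$. The perturbed differential on $H$ is zero, since it raises weight and lowers degree. Filtered transfer gives an $A_\infty$-bialgebra $H(r)$ and a morphism $H(r)\Rightarrow\hat B(r)$. The filtration of $H^{\otimes n}$ is finite in each degree, so $H(r)$ is an ordinary $A_\infty$-bialgebra. Its product and coproduct preserve degree, hence weight, so they are those of $H$. Thus $H(r)$ is connected.

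(i) Take $X=\{u_j,v_j\}_{j\geq2}$, $Y=\{y\}$ and $r_y=\sum_ju_jv_j^j$. Suppose that $U\Rightarrow H(r)$ is a weak equivalence from a DG bialgebra. Let $\{f^n\}$ be the composite $A_\infty$-coalgebra morphism $U\Rightarrow\hat B(r)$, and let $\tau:\hat B(r)\to\mathfrak m$ be the universal twisting cochain. The convergent sum
\[
t=\sum_n\pm\mu^{(n)}\tau^{\otimes n}f^n
\]
is a twisting cochain $U\to\mathfrak m$, where $\mu^{(n)}$ is the $n$-fold product.

Choose a cycle $c\in U_2$ mapping to $sy$, and write $t(c)=ay$. The terms with $n\geq2$ have weight at least $3$. So $a$ has constant term $\pm1$ and is a unit. Since $\Delta c$ is a finite sum,
\[
ar_y=dt(c)=(t\smile t)(c)
\]
is a finite sum of products of two elements of $\mathfrak n$. Hence $r_y=\sum_{i=1}^Np_iq_i$ with $p_i,q_i\in\mathfrak n$. Differentiating with respect to $u_j$ puts every $v_j^j$ in the ideal generated by the $p_i$ and $q_i$. This contradicts $(*)$.

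(ii) Take $X=\{u_j\}_{j\geq0}\cup\{v_j\}_{j\geq1}$ and $Y=\{y_j\}_{j\geq0}$. Put $z_0=1$ and $z_j=v_j^j$ for $j\geq 1$, and define
\[
r_0=z_1u_0^3,\qquad r_j=z_{j+1}u_j^3-z_{j-1}u_{j-1}^3\quad(j\geq1).
\]
Let $r'$ be the same family except that $r_0'=0$. These are polynomials, so the uncompleted bar constructions $B=B(r)$ and $B'=B(r')$ are connected DG Hopf algebras.

The perturbation lowers the number of $y$'s, and the contraction can be chosen to preserve that number. So the perturbation series are finite on each element, and the filtered transfer can be made before completing. We may therefore take $H(r)$ and $H(r')$ to be induced from $B$ and $B'$. Since $\sum_jz_jr_j=0$, the substitution $y_0\mapsto\sum_jz_jy_j$ gives a filtered isomorphism $\hat B(r')\cong\hat B(r)$. By the filtered form of Proposition \ref{calc}(iv), $H(r')$ and $H(r)$ are isomorphic.

Suppose that $B$ and $B'$ are joined by homology isomorphisms of DG coalgebras. Mapping cylinders and pushouts of DG coalgebras are formed on the underlying complexes. Using them, we obtain injective homology isomorphisms $B\subset C\supset B'$. Give $\hat\Lambda$ the differential $r$. The twisting cochain $\tau:B\to\mathfrak m$ extends to $t:C\to\mathfrak m$ by induction on weight, since the obstructions lie in the acyclic complexes $\Hom(C/B,\gr_w\hat\Lambda)$.

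The element $c'=[y_0]\in B'$ is a primitive cycle, and $t$ vanishes in degree $0$. So $t(c')$ is a cycle. Write $c'=c+db$ with $c\in B_2$ and $b\in C_3$. Then
\[
\sum_ja_jy_j:=t(c')+dt(b)=\tau(c)+(t\smile t)(b)
\]
is a cycle. Here $\tau(c)$ involves only finitely many $y_j$, and $(t\smile t)(b)=\sum_{i=1}^Np_iq_i$ with $p_i\in\mathfrak n$ and $q_i\in\hat\Lambda_1$. Hence almost all $a_j$ lie in the ideal $(p_1,\dots,p_N)$.

The class of $c$ is a nonzero primitive element of $H_2$, so it is a nonzero combination of the $sy_j$. Boundaries in $B_2$ have weight at least $3$. Therefore some $a_j$ has nonzero constant term.

Let a bar denote the result of setting all the $u$'s to zero. The coefficient of $u_j^3$ in $\sum_ia_ir_i=0$ gives $\bar a_jz_{j+1}=\bar a_{j+1}z_j$, and hence $\bar a_j=\bar a_0z_j$. So the nonzero constant term is that of $a_0$, and $\bar a_0$ is a unit. Then almost all $z_j$ lie in $(\bar p_1,\dots,\bar p_N)$, which contradicts $(*)$.
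\end{proof}

Finally, we determine when transfer is possible with no hypothesis on the modules of $B$. The point is that freeness of $P$ does not make $g^{\otimes n}:P^{\otimes n}\to B^{\otimes n}$ a homology isomorphism, as \cite[Proposition 1(i)]{SU1} requires.

\begin{proposition}\label{regular}
The following conditions on $R$ are equivalent.
\begin{enumerate}
\item[\textit{(i)}] Every homology isomorphism $g:P\to B$ of non-negatively graded complexes, with $P$ free and $B$ an $A_\infty$-bialgebra, induces a structure on $P$.
\item[\textit{(ii)}] $R$ is von Neumann regular.
\end{enumerate}
Over any ring, the conclusion of (i) holds when $B$ is degreewise flat.
\end{proposition}

\begin{proof}
If $B$ is flat, then each $g^{\otimes n}$ is a homology isomorphism. So is its image under $\Hom(P^{\otimes m},-)$, and the proof of Proposition \ref{calc}(iii) applies. Over a von Neumann regular ring every module is flat.

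If $R$ is not von Neumann regular, choose an ideal $I$ and an element $a\in I\smallsetminus I^2$. Let $N$ be the acyclic complex $I\to R\to R/I$ in degrees $4,3,2$. Then
\[
(N\otimes N)_6=I/I^2\oplus R\oplus I/I^2,
\]
and the boundaries are the triples $(\bar x,x-y,\bar y)$ with $x,y\in I$. Hence $z=(\bar a,0,0)$ is a cycle that is not a boundary.

Let $C=R\oplus N\oplus Re$ be the DG coalgebra in which $N$ is primitive and $e$ is a cycle of degree $6$ with reduced coproduct $z$. Let $B$ be the DG Hopf algebra $T(\bar C)$, and let $p:B\to N$ be the projection. Take any $g:P\to B$ as in (i). The map $pg$ is null-homotopic, since $P$ is free and bounded below and $N$ is acyclic. An induced structure would give $\Delta_Bg\simeq(g\otimes g)\Delta_P$, and hence $(p\otimes p)\Delta_Bg\simeq0$. But this map sends the homology class $g_*^{-1}[e]$ to $[z]\neq0$.
\end{proof}

\end{document}
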